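\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Open Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\ER}{\exists\R}
\newcommand{\AR}{\forall\R}
\newcommand{\EAR}{\exists\forall\R}

\begin{document}

\title[Admitting a locally CAT(0) metric]{Admitting a locally CAT(0) metric is an algorithmic property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elder and McCammond showed how to test whether a given piecewise Euclidean metric on a finite complex is non-positively curved. In this article we show that the set of all such metrics on a finite simplicial complex is a computable semi-algebraic set, so that one can decide whether any exists. We also determine how hard the two questions are. For complexes given by their maximal simplices, with a bounded number of these around each edge, testing a metric is complete for the universal theory of the reals, and deciding whether one exists is complete for the existential--universal theory. For arbitrary complexes the same holds under quasi-polynomial reductions, and both problems can be solved in polynomial space.
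\end{abstract}

\maketitle
\tableofcontents

In this article we prove that there is an algorithm which examines a finite simplicial complex, with no metric given, and decides whether its simplices can be assigned shapes that make it non-positively curved. The result holds for each curvature $\kappa\in\{-1,0,1\}$. We record a metric by its \emph{edge coordinates} $g_e$, which are $\cosh\ell_e$, $\ell_e^2$ or $\cos\ell_e$ respectively, where $\ell_e$ is the length of the edge $e$.

\begin{main}\label{thm:A}
The locally $\cat(\kappa)$ metrics on a finite simplicial complex $K$ form a semi-algebraic set in the edge coordinates, and a description of this set can be computed from $K$. In particular, there is an algorithm which decides whether $K$ admits a locally $\cat(\kappa)$ metric and which finds one when it does.
\end{main}

Elder and McCammond \cite{ElMc} proved that a single given metric can be tested. They enumerate galleries up to a size which comes from a theorem of Bridson, and they apply Tarski's decision procedure to each one. That size depends on the shapes of the cells, so their method does not describe all metrics at once. In dimension $2$ this causes no difficulty, because links are graphs and have finitely many embedded cycles. In higher dimensions we need an obstruction to non-positive curvature whose size is independent of the shapes. We give one whose size is linear in the number of maximal simplices.

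No complexity bound is given in \cite{ElMc}, and our other two theorems address this. A complex is presented by the list of its maximal simplices, or \emph{facets}. Its \emph{thickness} is the least $b\geq2$ such that every edge lies in at most $b$ facets. The \emph{recognition problem} asks whether a complex with given rational edge coordinates is locally $\cat(\kappa)$. The \emph{existence problem} asks whether a complex admits a locally $\cat(\kappa)$ metric. We write $N$ for the length of the input. The classes $\ER$, $\AR$ and $\EAR$ consist of the problems which reduce in polynomial time to deciding real sentences with the indicated pattern of quantifiers.

\begin{main}\label{thm:B}
For each $\kappa$ the recognition problem is $\AR$-hard, even in thickness $2$. It lies in $\mathrm{PSPACE}$, and in thickness $b$ it reduces to the universal theory of the reals in time $N^{O(1)}b^{O(\log b)}$. In particular, for every fixed $b\geq2$ it is $\AR$-complete on complexes of thickness at most $b$.
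\end{main}

\begin{main}\label{thm:C}
For each $\kappa$ the existence problem lies in $\mathrm{PSPACE}$, and in thickness $b$ it reduces to the existential--universal theory of the reals in time $N^{O(1)}b^{O(\log b)}$. For $\kappa=0$ it is $\EAR$-complete on complexes of thickness at most $b$, for every fixed $b\geq10$, and it is $\ER$-complete on $2$-dimensional complexes.
\end{main}

Curvature can be tested without real algebraic geometry for special shapes, by the criteria of Gromov \cite{Gr} and Moussong \cite{Mo}, and in dimension $3$ by \cite{ElMc3}. Elder and McCammond asked whether there is a direct geometric test in higher dimensions. Theorem~\ref{thm:B} limits what one can hope for: a test which works in all dimensions also decides, with polynomial overhead, whether an arbitrary system of real polynomial equations has a solution.

Notice two limitations. Without a bound on the thickness, our upper and lower bounds match only up to quasi-polynomial reductions. Also, the complexes used to prove $\AR$-hardness and $\EAR$-hardness have unbounded dimension.

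\vspace{1em}
\noindent\textbf{Overview of the Sections}\\
Sections~\ref{sec:geometry} and~\ref{sec:real} collect background. In Section~\ref{sec:bigons} we produce the obstruction, and in Section~\ref{sec:detect} we express it by short formulas. These two sections give the upper bounds. In Section~\ref{sec:quartic} we build a complex which is non-positively curved exactly when a given quartic form is non-negative, and in Section~\ref{sec:lengths} we use flat tori to impose algebraic conditions on edge lengths. These two sections give the lower bounds. The main theorems are assembled in Section~\ref{sec:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polyhedral and comparison geometry}\label{sec:geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our reference for this section is \cite{BrHa}. Complexes are finite and simplicial unless we say otherwise. They need not be connected, and distinct components are at infinite distance.

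\begin{defn}[Metrics]
A \emph{metric} of curvature $\kappa$ on a complex $K$ is an assignment of edge lengths under which every facet is a non-degenerate hyperbolic, Euclidean or spherical simplex. Put $g_{ww}=0$ if $\kappa=0$ and $g_{ww}=1$ otherwise. For vertices $w,w'\neq v$ of a facet containing $v$, let
\begin{equation}\label{eq:gram}
G^v_{ww'}=\begin{cases}
\frac12(g_{vw}+g_{vw'}-g_{ww'})&\text{if }\kappa=0,\\
\kappa\,(g_{ww'}-g_{vw}g_{vw'})&\text{if }\kappa=\pm1.
\end{cases}
\end{equation}
These are the inner products of tangent vectors at $v$ pointing along the edges. A vector $g$ of real numbers defines a metric if and only if each $G^v$ is positive definite on each facet at $v$ and, when $\kappa=-1$, all $g_e$ are positive.
\end{defn}

\begin{defn}[Cone complexes]
Let $L$ be a complex with vertex set $V$. Let $G$ be a symmetric array, indexed by pairs of vertices in a common simplex, which defines an inner product on $\R^\sigma\subset\R^V$ for each facet $\sigma$. The \emph{cone complex} $X$ is the union of the \emph{cells} $C_\sigma=\R_{\geq0}^\sigma$, with the resulting length metric. The unit vectors in $X$ form a piecewise spherical copy of $L$, and $X$ is its Euclidean cone. The array $G^v$ describes $\link(v,K)$ in this way.

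The \emph{tangent cone} $T_z$ at $z\in X$ is the union of the cells
\[
D_\sigma=\{u\in\R^\sigma : u_w\geq0\text{ whenever }z_w=0\}
\]
over the facets $\sigma$ with $z\in C_\sigma$, again with the length metric. The map $u\mapsto z+u$ is an isometry from a small ball about $0$ in $T_z$ to a ball about $z$ in $X$. If $\tau$ is the support of $z$, then $T_z$ is the orthogonal product of $\R^\tau$ and the cone over $\link(\tau,L)$. We allow $\tau=\emptyset$, whose link is $L$.
\end{defn}

\begin{defn}[Polygonal paths]
A \emph{polygonal path with $k$ pieces} in $X$ or $T_z$ is given by \emph{corners} $x_0,\dots,x_k$, consecutive corners lying in a common cell and being joined by the segment in that cell. A path in $X$ with consecutive corners $p,z,q$, where $p,q\neq z$, is \emph{straight at $z$} if
\[
d_{T_z}(p-z,\,q-z)=|p-z|+|q-z|.
\]
A single segment is a local geodesic, by the product decomposition above. Hence a polygonal path is a local geodesic exactly when it is straight at its interior corners. Geodesics in these spaces exist and are polygonal \cite[Chapter I.7]{BrHa}.
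\end{defn}

We use the following standard results, due to Gromov, Berestovskii, Reshetnyak and others. The numbers refer to \cite{BrHa}.

\begin{thm}\label{thm:standard}\leavevmode
\begin{enumerate}
\item A metric on $K$ is locally $\cat(\kappa)$ if and only if every vertex link is $\cat(1)$ \textup{(II.5.2)}. A spherical complex is $\cat(1)$ if and only if its Euclidean cone is $\cat(0)$ \textup{(II.3.14)}.
\item A locally $\cat(1)$ spherical complex is $\cat(1)$ if and only if it has no isometrically embedded circle shorter than $2\pi$ \textup{(II.5.4)}.
\item In a $\cat(0)$ space a local geodesic is the unique geodesic between its endpoints, and the metric is convex. In a $\cat(1)$ space the first assertion holds for local geodesics shorter than $\pi$, and balls of radius less than $\pi$ are contractible \textup{(II.1.4, II.2.2)}.
\item Two $\cat(1)$ spaces glued by an isometry between complete convex subspaces form a $\cat(1)$ space \textup{(II.11.1)}.
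\end{enumerate}
\end{thm}

\begin{lem}\label{lem:convex}
If $X$ is $\cat(0)$, then so is every $T_z$. If $T_z$ is $\cat(0)$, then its metric is a convex function on each $D_\rho\times D_\sigma$, and every geodesic in $T_z$ can be written with no more pieces than there are cells $D_\sigma$.
\end{lem}

\begin{proof}
A small ball about $0$ in $T_z$ is isometric to a ball in $X$, and every triangle in $T_z$ can be scaled into it. This proves the first assertion. If $T_z$ is $\cat(0)$, then segments in cells are geodesics by Theorem~\ref{thm:standard}(3). This gives the convexity, and it shows that a geodesic meets each cell in a segment, a point or the empty set.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real algebraic geometry}\label{sec:real}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{formula} is built from polynomial equations and inequalities with rational coefficients, using boolean connectives and quantifiers over $\R$. We need the following known results.

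\begin{thm}\label{thm:real}\leavevmode
\begin{enumerate}
\item From a formula one can compute an equivalent quantifier-free formula, decide whether it has a solution, and find an algebraic solution if it does. Sentences with a fixed number of quantifier alternations can be decided in polynomial space \cite{BPR,Re}.
\item An existential formula can be converted in polynomial time into an equivalent one, with the same free variables, whose quantifier-free part is a conjunction of equations of degree at most $2$ \cite{ScSt}.
\item It is $\AR$-hard to decide whether a quartic form with rational coefficients is non-negative, even if it is biquadratic \cite[Theorem 2.3]{BDJ}.
\item It is $\EAR$-hard to decide sentences of the form
\begin{equation}\label{eq:sentence}
\exists x\in[-1,1]^k\ \ \forall y\in[-1,1]^l\quad \chi(x,y),
\end{equation}
where $\chi$ is built from strict inequalities using only ``and'' and ``or'' \cite{JKM,ScSt}.
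\end{enumerate}
\end{thm}

We will use (4) through the following routine reformulation.

\begin{lem}\label{lem:family}
From a sentence \eqref{eq:sentence} one can compute in polynomial time a quartic form $p_{x,\varepsilon}(z)$, whose coefficients are polynomials of degree at most $2$ in $(x,\varepsilon)$, such that the sentence is true if and only if $p_{x,\varepsilon}$ is non-negative for some $x\in[-1,1]^k$ and $\varepsilon\in(0,1]$.
\end{lem}

\begin{proof}
Write each inequality as $f>0$, and replace ``and'' by $\min$ and ``or'' by $\max$. Then $\chi$ becomes $F(x,y)>0$ for an expression $F$ in $+,-,\times,\min,\max$. Treat $x\in[-1,1]^k$ as a parameter, and introduce an unknown for each subexpression. Arithmetic operations are described by equations of degree at most $2$. So are $w=\max(u,u')$ and $w=\min(u,u')$, by $(w-u)(w-u')=0$ and $\pm(2w-u-u')=s^2$. Here and below $s$ is a new unknown each time. Add the equations $y_i^2+s^2=1$ and $w_F+s^2=0$, where $w_F$ is the unknown for $F$.

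This system is solvable exactly when $\chi(x,y)$ fails for some $y\in[-1,1]^l$. Every solution has norm at most an explicit integer $R$ with polynomially many digits. So solvability is unaffected if we add one more unknown and require the vector of all unknowns to have squared norm $R^2$.

Homogenize the equations to quadratic forms $Q_j(z)$, using a new variable $z_0$. The last equation forces $z_0\neq0$ at any non-trivial common zero. Hence $\chi(x,y)$ holds for all $y\in[-1,1]^l$ if and only if the $Q_j$ have no non-trivial common zero. By compactness of the unit sphere, $p_{x,\varepsilon}=\sum_jQ_j^2-\varepsilon|z|^4$ has the required property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bigons}\label{sec:bigons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A short closed geodesic may cross a great many cells when the cells are thin. However, once a geodesic returns to a cell which it has left, it has already shown that the curvature condition fails. In this section we turn that observation into a bound.

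\begin{defn}[Bigons]\label{def:bigon}
A \emph{bigon} in a cone complex $X$ is a pair of polygonal paths $(x_0,\dots,x_k)$ and $(y_0,\dots,y_l)$, with $k,l\geq1$, such that
\begin{enumerate}
\item all corners are non-zero and consecutive corners are distinct;
\item $x_0=y_0$, $x_k=y_l$, and $x_1-x_0$ is not a positive multiple of $y_1-y_0$;
\item both paths are straight at their interior corners.
\end{enumerate}
Its \emph{size} is $\max(k,l)$.
\end{defn}

\begin{thm}\label{thm:bigon}
Let $X$ be a cone complex over a complex $L$ with $m$ facets. If $X$ is $\cat(0)$, then it contains no bigon. Otherwise it contains a bigon of size at most $m+1$ such that $T_z$ is $\cat(0)$ at each corner $z$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:standard}(3). Suppose that $X$ is not $\cat(0)$. Choose a simplex $\tau$ of $L$, possibly empty, which is maximal among those whose link $\Lambda$ is not $\cat(1)$. Call a point of $X$ \emph{good} if its support properly contains $\tau$. A good point is non-zero, and its tangent cone is $\cat(0)$ by the choice of $\tau$. A segment joining two good points of a cell consists of good points.

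The vertex links of $\Lambda$ are links of larger simplices, so $\Lambda$ is locally $\cat(1)$. It therefore contains an isometrically embedded circle shorter than $2\pi$. In the cone over $\Lambda$, two opposite points of this circle are joined by two distinct geodesics, one in the sector over each half of the circle. Both avoid the apex. Scale them down and place them near a point of $X$ with support $\tau$, using the product decomposition of its tangent cone. We obtain two distinct embedded local geodesics in $X$ which have the same endpoints and consist of good points.

Write each with as few pieces as possible. Suppose that one of them, $(x_0,\dots,x_k)$, has $k>m+1$. Then there are $i<j\leq m+1$ such that its $i$th and $j$th pieces lie in the same cell. The segment $[x_{i-1},x_j]$ in that cell is an embedded local geodesic consisting of good points, and by minimality it differs from the subpath $(x_{i-1},\dots,x_j)$. Replace our two paths by this segment and this subpath.

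In either case both paths now have at most $m+1$ pieces. Delete their longest common initial subpath. Neither path is used up, since they are distinct and embedded and end at the same point. What remains is the required bigon.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Detecting straight corners}\label{sec:detect}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $L$ is fixed, it has $m$ facets, and the entries of $G$ are variables. Of the conditions defining a bigon, only straightness is difficult to express. By Theorem~\ref{thm:bigon} we need to express it correctly only where the tangent cone is $\cat(0)$.

\begin{defn}[Tests]
A \emph{test} for $L$ is a formula $S(G,p,z,q)$ with the following property. Suppose that $G$ defines a cone complex, that $(p,z,q)$ is a polygonal path with $z\neq0,p,q$, and that $T_z$ is $\cat(0)$. Then $S$ holds if and only if the path is straight at $z$.
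\end{defn}

\begin{lem}\label{lem:univtest}
A universal test can be constructed in polynomial time.
\end{lem}

\begin{proof}
Let $S$ say that every polygonal path in $T_z$ from $p-z$ to $q-z$ with at most $m$ pieces has length at least $|p-z|+|q-z|$. The corners are universally quantified, and so are the lengths, which are non-negative numbers with prescribed squares. The cell containing each piece is selected by a disjunction over the facets. This is a test by Lemma~\ref{lem:convex}.
\end{proof}

To avoid an alternation of quantifiers we need an existential test, which amounts to a certificate for a lower bound on a distance. We combine convex separation with the halving argument of Savitch \cite{Sa}.

\begin{defn}[Marked cells]
Fix $z$, write $d$ for the metric of $T_z$, and let $\F$ be the set of facets $\sigma$ with $z\in C_\sigma$. A \emph{marked cell} is a pair $(\rho,\xi)$, where $\rho\in\F$ and $\xi$ is a linear functional on $\R^\rho$. We write $(\rho,\xi)\succeq(\rho',\eta)$ if
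\[
\eta(y)-\xi(x)\leq d(x,y)\qquad\text{for all }x\in D_\rho,\ y\in D_{\rho'}.
\]
\end{defn}

\begin{lem}\label{lem:sandwich}
Suppose that $T_z$ is $\cat(0)$ and $(\rho,\xi)\succeq(\rho',\eta)$. For every $\sigma\in\F$ there is a functional $\zeta$ on $\R^\sigma$, of norm at most $1$, such that $(\rho,\xi)\succeq(\sigma,\zeta)$ and $(\sigma,\zeta)\succeq(\rho',\eta)$.
\end{lem}

\begin{proof}
Define $f$ on $\R^\sigma$ and $h$ on $D_\sigma$ by
\begin{align*}
f(u)&=\inf\{\xi(x)+d(x,w)+|u-w| : x\in D_\rho,\ w\in D_\sigma\},\\
h(u)&=\sup\{\eta(y)-d(u,y): y\in D_{\rho'}\}.
\end{align*}
Taking $x=w=0$ gives $f(u)\leq|u|$. The hypothesis with $y=0$ gives $\xi(x)+d(x,w)\geq-|w|$, so $f(u)\geq-|u|$. On $D_\sigma$, the hypothesis and the triangle inequality give $-|u|\leq h(u)\leq f(u)$.

The metric $d$ is positively homogeneous, and it is convex on products of cells by Lemma~\ref{lem:convex}. Thus $f$ is sublinear and $h$ is concave. The sandwich form of the Hahn--Banach theorem gives a linear $\zeta$ with $\zeta\leq f$ on $\R^\sigma$ and $h\leq\zeta$ on $D_\sigma$. These inequalities imply all three assertions.
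\end{proof}

\begin{lem}\label{lem:existtest}
If each vertex of $L$ lies in at most $b$ facets, where $b\geq2$, then an existential test can be constructed in time $b^{O(\log b)}$ times a polynomial in the size of $L$.
\end{lem}

\begin{proof}
Let $A=(\rho,\xi)$ and $A'=(\rho',\eta)$ be marked cells. Let $\Phi_0(A,A')$ say that for each $\sigma\in\F$ there is a vector $u\in\R^\sigma$ with $|u|\leq1$ such that
\[
\langle u,\cdot\rangle\leq\xi\text{ on }D_\rho\cap D_\sigma
\qquad\text{and}\qquad
\eta\leq\langle u,\cdot\rangle\text{ on }D_\sigma\cap D_{\rho'}.
\]
Define inductively
\[
\Phi_{j+1}(A,A')=\bigwedge_{\sigma\in\F}\ \exists\zeta\ \bigl[\Phi_j(A,(\sigma,\zeta))\wedge\Phi_j((\sigma,\zeta),A')\bigr].
\]
These statements have two properties.
\begin{itemize}
\item[(a)] If $T_z$ is $\cat(0)$ and $A\succeq A'$, then $\Phi_j(A,A')$ holds for all $j$.
\item[(b)] If $\Phi_j(A,A')$ holds, then every path with at most $2^j$ pieces from $x\in D_\rho$ to $y\in D_{\rho'}$ has length at least $\eta(y)-\xi(x)$.
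\end{itemize}
For (a) with $j=0$, let $u$ represent the functional $\zeta$ of Lemma~\ref{lem:sandwich}, and apply the two relations $\succeq$ with $x=y$. The same lemma gives the inductive step. For (b) with $j=0$, the path is a segment in some $D_\sigma$, and $\eta(y)-\xi(x)\leq\langle u,y-x\rangle\leq|y-x|$. For the inductive step, cut the path at a middle corner, choose a cell $D_\sigma$ containing that corner, and add the inequalities for the two halves.

Now put $a=p-z$, $a'=q-z$ and $J=\lceil\log_2b\rceil$. Let $S$ say that there are marked cells $A,A'$ with $a\in D_\rho$ and $a'\in D_{\rho'}$ such that
\[
\eta(a')-\xi(a)=|a|+|a'|\qquad\text{and}\qquad\Phi_J(A,A').
\]
Suppose that $z\neq0$ and that $T_z$ is $\cat(0)$. All members of $\F$ share a vertex, so $|\F|\leq b\leq2^J$. If $S$ holds, then (b) and Lemma~\ref{lem:convex} give $d(a,a')\geq|a|+|a'|$, and the path is straight.

Conversely, suppose that the path is straight, and choose cells $D_\rho\ni a$ and $D_{\rho'}\ni a'$. On $D_\rho\times D_{\rho'}$ the function $d$ is convex, positively homogeneous and Lipschitz. It therefore has a linear minorant $\eta(y)-\xi(x)$ which agrees with it at $(a,a')$. By (a), $S$ holds.

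It remains to write $S$ as a formula. Take a disjunction over a vertex $v$, required to satisfy $z_v>0$, and over $\rho$ and $\rho'$. A conjunction over $\sigma\in\F$ becomes a conjunction over the at most $b$ facets containing $v$, each term having the form ``$z\notin C_\sigma$ or \dots''. An inequality between functionals on $D_\rho\cap D_\sigma$ is checked on the basis vectors $w\in\rho\cap\sigma$, with equality required when $z_w>0$. All quantifiers are existential and occur positively, so they can be moved to the front. Finally, $\Phi_J$ contains at most $(2b)^J=b^{O(\log b)}$ copies of $\Phi_0$.
\end{proof}

\begin{thm}\label{thm:formulas}
Let $K$ have thickness $b$ and a presentation of length $N$. The set of locally $\cat(\kappa)$ metrics on $K$ is defined by
\begin{enumerate}
\item a $\forall\exists$ formula which can be constructed in time $N^{O(1)}$, and
\item a universal formula which can be constructed in time $N^{O(1)}b^{O(\log b)}$.
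\end{enumerate}
\end{thm}

\begin{proof}
Let $v$ be a vertex, let $L=\link(v,K)$ have $m$ facets, and let $S$ be a test for $L$. Consider the formula asserting that the cone complex defined by $G^v$ contains a bigon of size at most $m+1$, with $S$ used in place of straightness. The other conditions in Definition~\ref{def:bigon} are quantifier-free and have polynomial length.

If the cone is $\cat(0)$, then so are all its tangent cones. The test is then accurate at every corner, and the formula is false. If the cone is not $\cat(0)$, then the bigon of Theorem~\ref{thm:bigon} shows that the formula is true.

Negate these formulas, substitute \eqref{eq:gram}, take their conjunction over $v$, and add the universal condition that $g$ is a metric. Lemma~\ref{lem:univtest} gives (1). Each vertex of $L$ lies in at most $b$ facets of $L$, so Lemma~\ref{lem:existtest} gives (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
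\section{Encoding quartic forms}\label{sec:quartic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now turn to lower bounds. Call a tuple $h=(h_1,\dots,h_r)$ of real quadratic forms on $\R^n$ \emph{small} if $\sum_ih_i(z)^2\leq2|z|^4$ for all $z$, and put
\[
P_h(z)=|z|^4-\sum_ih_i(z)^2.
\]

\begin{thm}\label{thm:quartic}
Given $\kappa$, $n$ and $r$, one can construct in time polynomial in $n+r$ a complex $K_{n,r}$ of thickness $2$ and a rational map $h\mapsto g(h)$, defined over $\Q$, with the following property. For every small tuple $h$, the vector $g(h)$ is a metric on $K_{n,r}$, and it is locally $\cat(\kappa)$ if and only if $P_h$ is non-negative. When $\kappa=0$ the map is affine.
\end{thm}

The complex is the cone over a cycle of spherical simplices. Before it is perturbed, this cycle carries an $n$-parameter family of shortest essential loops, all of length $2\pi$. We perturb it so that the change in length has leading term a positive multiple of $P_h$, followed by a positive term of degree six which absorbs all errors. For another use of Taylor expansions in hardness proofs over the reals, see \cite{MiSc}.

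\begin{defn}[Constants]
For $0<\theta<\pi/2$ and small $t$, let
\begin{align*}
\varphi_\theta(t)&=\arccos\bigl(\sqrt{1-t}\,\cos\theta\bigr)+\arccos\bigl(\sqrt{1+t}\,\cos\theta\bigr)\\
&=\tfrac12\arccos(\cos2\theta-2t\cos^2\theta)+\tfrac12\arccos(\cos2\theta+2t\cos^2\theta).
\end{align*}
This function is even. By the second expression, its Taylor series begins with $2\theta+\Gamma(\theta)t^2$, where
\[
\Gamma(\theta)=-\tfrac12\cot^2\theta\,\cot2\theta .
\]
The construction rests on the fact that $\Gamma$ changes sign at $\pi/4$. Put
\[
\alpha=\arccos\tfrac35,\qquad \beta=2\arctan\tfrac1{32r},\qquad \Theta=2\alpha+16r\beta .
\]
All three angles have rational sines and cosines, and $\Theta<2\alpha+1<\pi$. Let $\Gamma_+=\Gamma(\alpha)=21/256$ and $\Gamma_-=-\Gamma(\beta)$. Since $\beta<1/16$, we have $\Gamma_->16\Gamma_+$. By Lagrange's four-square theorem,
\[
\Gamma_+/(2\Gamma_-)=\lambda_1^2+\lambda_2^2+\lambda_3^2+\lambda_4^2
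\]
with rational $\lambda_\nu$. The left side has numerator and denominator bounded by a polynomial in $r$, so the $\lambda_\nu$ can be found by exhaustive search. Finally, let $\delta$ be a rational number with $0<\delta<\frac12\sin^2\beta$, to be chosen later.
\end{defn}

\begin{defn}[The cycle of simplices]
Let $h$ be small and put $k=8r+1$. Let $\theta_1=\alpha$ and $\theta_2=\dots=\theta_k=\beta$, so that $\sum_j2\theta_j=\Theta$. Define quadratic forms $q_0,\dots,q_k$ on $\R^n$ as follows: $q_0=-|z|^2$; $q_j=0$ for odd $j$; and $q_2,q_4,\dots,q_{8r}$ are the $4r$ forms $\lambda_\nu h_i$. Then
\begin{equation}\label{eq:q}
2\Gamma_-\sum_{j\geq1}q_j^2=\Gamma_+\sum_ih_i^2,
\qquad\text{and so}\qquad |q_j(z)|\leq\tfrac14|z|^2\text{ for }j\geq1.
\end{equation}
On $\R^{n+1}=\R\times\R^n$ define
\[
U_j(x_0,z)=x_0^2+|z|^2+\delta q_j(z),\qquad
M_{2j}=U_j,\qquad M_{2j-1}=\tfrac12(U_{j-1}+U_j).
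\]
We use the same letters for the associated symmetric bilinear forms.

Let $\Delta\subset\R^n$ be the simplex whose vertices are the standard basis vectors and the negative of their average. It lies in the unit ball and has $0$ in its interior. For $0\leq i\leq2k$ let $E_i$ be a copy of $\R^{n+1}$, with the basis $B_i$ consisting of the vectors $(1,z)$ for the vertices $z$ of $\Delta$. Add two more vertices $a,a'$, and let $L$ have the facets
\[
\{a\}\cup B_0,\quad B_0\cup B_1,\quad\dots,\quad B_{2k-1}\cup B_{2k},\quad B_{2k}\cup\{a'\},\quad\{a',a\}.
\]
The inner product $G$ is $M_i$ on $E_i$, and
\[
\langle x,y\rangle=\cos\theta_{\lceil i/2\rceil}\;U_{\lfloor i/2\rfloor}(x,y)\qquad\text{for }x\in E_{i-1},\ y\in E_i.
\]
The vectors $a$ and $a'$ have length $1$ and are orthogonal to $E_0$ and $E_{2k}$ respectively. Finally $\langle a,a'\rangle=-\cos\Theta$, so the edge $\{a,a'\}$ has length $\pi-\Theta$.

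On $E_{i-1}\oplus E_i$, let $x$ be the component of even index and $y$ the component of odd index. The squared norm has the form $U(x+cy)+M(y)-c^2U(y)$, where $0<c\leq\cos\beta$. It is positive definite because $c^2(1+\delta)<1-\delta$. Thus $L$ is a spherical complex.
\end{defn}

The points of the face $B_i$ are the rays through $(1,z)\in E_i$ with $z\in\Delta$. For $z_0,\dots,z_{2k}\in\Delta$, let $\ell(z_0,\dots,z_{2k})$ be the sum, over $1\leq i\leq2k$, of the angles between $(1,z_{i-1})\in E_{i-1}$ and $(1,z_i)\in E_i$.

\begin{lem}\label{lem:cycle}
The complex $L$ is $\cat(1)$ if and only if $\min\ell\geq\Theta$.
\end{lem}

\begin{proof}
Let $Y$ be $L$ without the open edge $\{a,a'\}$. It is built by attaching simplices one at a time, each along a single face. By induction and Theorem~\ref{thm:standard}(3) and (4), $Y$ is $\cat(1)$ and its simplices are isometrically embedded and convex. A path in $Y$ from $a$ to $a'$ meets the faces $B_0,\dots,B_{2k}$ in this order, so $d_Y(a,a')=\pi+\min\ell$. The shortest loop consisting of the edge $\{a,a'\}$ and a path in $Y$ therefore has length $2\pi+\min\ell-\Theta$.

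This loop is essential. If it is shorter than $2\pi$, then it lies in a ball of radius less than $\pi$, and $L$ is not $\cat(1)$. For the converse, $L$ is locally $\cat(1)$, since restoring the edge only adds an isolated point to two links. If $L$ is not $\cat(1)$, then it contains an isometrically embedded circle shorter than $2\pi$. This circle cannot lie in $Y$, so it consists of the edge $\{a,a'\}$ and a path in $Y$. Hence $\min\ell<\Theta$.
\end{proof}

For $|z|\leq1$ and $1\leq j\leq k$, put
\[
t_j(z)=\frac{U_j(1,z)-U_{j-1}(1,z)}{U_j(1,z)+U_{j-1}(1,z)},\qquad
\psi_j(z)=\varphi_{\theta_j}(t_j(z))-2\theta_j .
\]
Notice that $|t_j|\leq\delta$.

\begin{lem}\label{lem:springs}
There is an absolute constant $c_0>0$ such that
\[
\ell(z_0,\dots,z_{2k})-\Theta\ \geq\ \sum_{j=1}^k\psi_j(z_{2j-1})+c_0\sum_{i=1}^{2k}|z_i-z_{i-1}|^2,
\]
with equality when all the $z_i$ are equal.
\end{lem}

\begin{proof}
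Let $i$ be $2j-1$ or $2j$, and put $t=t_j(z_{2j-1})$. Let $\omega$ be the angle between $(1,z_{i-1})$ and $(1,z_i)$ in $\R^{n+1}$ with respect to $U_{\lfloor i/2\rfloor}$. At $(1,z_{2j-1})$ we have $U_{j-1}/M_{2j-1}=1-t$ and $U_j/M_{2j-1}=1+t$. Hence the $i$th angle in $\ell$ is $\arccos(c\cos\omega)$, where $c=\sqrt{1-t}\,\cos\theta_j$ for $i=2j-1$ and $c=\sqrt{1+t}\,\cos\theta_j$ for $i=2j$.

The slope of $\arccos$ is at most $-1$, so this angle is at least $\arccos c+c(1-\cos\omega)$. Here $c\geq1/2$. The form $U_{\lfloor i/2\rfloor}$ lies between one half and twice the standard form, and the $z_i$ lie in the unit ball. So $1-\cos\omega$ is at least an absolute constant times $|z_i-z_{i-1}|^2$. Now sum over $i$. When the $z_i$ are equal, every $\omega$ is zero and equality holds.
\end{proof}

\begin{conv}[Error terms]
For the rest of this section, $O(\cdot)$ hides a factor bounded by an absolute power of $2r$, independently of $n$, $h$, $\delta$ and $z$. The second expression for $\varphi_\theta$ shows that the first four derivatives of $\varphi_\alpha$ and $\varphi_\beta$ are $O(1)$ for $|t|\leq\frac12\sin^2\beta$.
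\end{conv}

\begin{lem}\label{lem:taylor}
For $|z|\leq1$ we have $|\nabla\psi_j(z)|=O(\delta^2|z|^3)$. Moreover, with $s=\delta/(1+|z|^2)$,
\[
\sum_{j=1}^k\psi_j(z)=\frac{\Gamma_+}{4}\bigl(s^2P_h(z)+s^3R(z)\bigr)+O(\delta^4|z|^8),
\]
where $R$ is a form of degree six with $R(z)\geq\frac12|z|^6$.
\end{lem}

\begin{proof}
Let $q$ be whichever of $q_{j-1},q_j$ has even index. The other is zero, so $t_j=\pm sq/(2+sq)$. Since $|q|\leq|z|^2$, and hence $|\nabla q|\leq2|z|$, we get $t_j=O(\delta|z|^2)$ and $|\nabla t_j|=O(\delta|z|)$. As $\varphi_{\theta_j}$ is even, its derivative is $O(|t|)$, and the gradient bound follows. Evenness also gives
\[
\psi_j=\Gamma(\theta_j)t_j^2+O(t_j^4)=\tfrac14\Gamma(\theta_j)(s^2q^2-s^3q^3)+O(\delta^4|z|^8).
\]
In the sum over $j$, the form $q_0=-|z|^2$ occurs once, with the angle $\alpha$. Each of $q_2,q_4,\dots,q_{8r}$ occurs twice, with the angle $\beta$. By \eqref{eq:q} we obtain the stated expansion, with
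\[
R=|z|^6+\frac{2\Gamma_-}{\Gamma_+}\sum_{j\geq1}q_j^3 .
\]
By \eqref{eq:q} again, the second term has absolute value at most $\frac14|z|^2\sum_ih_i^2\leq\frac12|z|^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
\textbf{Step 1:} Suppose that $P_h(z)<0$ for some $z$. For small $\varepsilon>0$ the point $\varepsilon z$ lies in $\Delta$, and $\sum_j\psi_j(\varepsilon z)<0$ by Lemma~\ref{lem:taylor}. Taking every $z_i$ equal to $\varepsilon z$ gives $\ell<\Theta$. So $L$ is not $\cat(1)$.

\textbf{Step 2:} Suppose that $P_h$ is non-negative. Given $z_0,\dots,z_{2k}\in\Delta$, let $z_*$ be one of largest norm and put $D=\max_i|z_i-z_*|$. By Cauchy--Schwarz, $\sum_i|z_i-z_{i-1}|^2\geq D^2/(2k)$. Apply Lemma~\ref{lem:springs}, together with the gradient bound on the ball of radius $|z_*|$ about $0$, and then minimize over $D$:
\begin{align*}
\ell-\Theta&\geq\sum_j\psi_j(z_*)-O(\delta^2|z_*|^3)\,D+\frac{c_0D^2}{2k}\\
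&\geq\sum_j\psi_j(z_*)-O(\delta^4|z_*|^6)\\
&\geq\Bigl(\frac{\Gamma_+}{64}-O(\delta)\Bigr)\delta^3|z_*|^6 .
\end{align*}
The last line uses Lemma~\ref{lem:taylor} and $s\geq\delta/2$. Choose $\delta=(2r)^{-A}$ for a sufficiently large absolute integer $A$. Then $\ell\geq\Theta$, and $L$ is $\cat(1)$.

\textbf{Step 3:} Let $K_{n,r}$ be the simplicial cone over $L$ with apex $v$. Each vertex of $L$ lies in two facets, so $K_{n,r}$ has thickness $2$. The entries of $G$ are affine functions of the coefficients of $h$, with rational coefficients computable in polynomial time. Divide $G$ by $4$, so that all $G_{ww}<1$. For $\kappa=0$ put
\[
g_{vw}=G_{ww},\qquad g_{ww'}=G_{ww}+G_{w'w'}-2G_{ww'}.
\]
For $\kappa=\pm1$ put $\mu_w=2/(1+\kappa G_{ww})$ and
\[
g_{vw}=\mu_w-1,\qquad g_{ww'}=g_{vw}g_{vw'}+\kappa\mu_w\mu_{w'}G_{ww'}.
\]
By \eqref{eq:gram}, $G^v$ is $G$ up to positive rescaling of the basis vectors, and $g_{vw}>1$ when $\kappa=-1$. So $g$ is a metric in which $\link(v,K_{n,r})=L$. The link of any other vertex consists of two simplices glued along a face, and is $\cat(1)$. Theorem~\ref{thm:standard}(1) completes the proof.
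\end{proof}

The next lemma shows that the forms $P_h$ are as general as we need.

\begin{lem}\label{lem:squares}
Let $m_1,\dots,m_{n^2}$ be the monomials $z_az_b$, indexed by ordered pairs, and let $p=\sum_{i,j}p_{ij}m_im_j$ with $|p_{ij}|\leq1$. Then
\begin{equation}\label{eq:squares}
|z|^4-\frac{p}{2n^2}=\sum_{i,j}\Bigl(\frac{2-p_{ij}}{8n^2}(m_i+m_j)^2+\frac{2+p_{ij}}{8n^2}(m_i-m_j)^2\Bigr),
\end{equation}
the weights on the right are positive, and both sides are at most $2|z|^4$.
\end{lem}

\begin{proof}
Expand, using $\sum_im_i^2=|z|^4$. For the bound, $|p|\leq(\sum_i|m_i|)^2\leq n^2|z|^4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing edge lengths}\label{sec:lengths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\kappa=0$, and we call a metric \emph{admissible} if it is locally $\cat(0)$. We simulate arithmetic by geometric configurations, in the manner of Mn\"ev's universality theorem \cite{Mn}. The source of rigidity is the flat torus, whose use in constraining lengths is familiar from the study of $\cat(0)$ groups \cite[Chapter II.7]{BrHa}.

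A metric on a $2$-complex is admissible exactly when no vertex link has an embedded cycle shorter than $2\pi$. It is then admissible on every subcomplex. By the Gauss--Bonnet formula, a metric on a triangulated torus is admissible if and only if it is flat.

\begin{lem}\label{lem:equal}
There is a $2$-complex $E$ of thickness $4$, with edges $e$ and $e'$ at combinatorial distance $3$, such that $E$ has an admissible metric and $g_e=g_{e'}$ in every admissible metric.
\end{lem}

\begin{proof}
Triangulate $T=\R^2/(6\Z)^2$ by the unit grid and the diagonals of slope $1$. Along each of the circles $x=0$, $x=1$, $y=0$ and $y=3$, attach a new copy of $T$ by its circle $y=0$. Let $e=[0,1]\times\{0\}$ and $e'=[0,1]\times\{3\}$ in the original torus. Each new torus retracts simplicially to its attaching circle, so these edges are still at distance $3$.

In the standard metric, each link is a circle of length $2\pi$, possibly with arcs of length $\pi$ attached at pairs of antipodal points. This metric is therefore admissible.

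In any admissible metric all five tori are flat. At a vertex of an attaching circle, the two directions along that circle are joined by an arc of length at most $\pi$ in the link of each of its two tori. These arcs form an embedded cycle, so both have length $\pi$. Thus the four circles are closed geodesics of $T$. Their lifts to the Euclidean plane are straight lines, and disjoint lines are parallel. Hence $e$ and $e'$ lift to opposite sides of a parallelogram.
\end{proof}

\begin{defn}[Ties]
To \emph{tie} two edges $f,f'$ of a complex $K$ is to attach a copy of $E$ by identifying $e$ with $f$ and $e'$ with $f'$. Since $e$ and $e'$ are at distance $3$, the result is simplicial even when $f$ and $f'$ meet.
\end{defn}

\begin{lem}\label{lem:tie}
A metric on $K$ extends to an admissible metric on the tied complex if and only if it is admissible and $g_f=g_{f'}$.
\end{lem}

\begin{proof}
The only links which change are those at the endpoints of $f$ and $f'$. Each is obtained from a link in $K$ by attaching one or two links from $E$, each at a single point. A one-point union is $\cat(1)$ if and only if its pieces are. Thus a metric on the tied complex is admissible exactly when the induced metrics on $K$ and $E$ are. Now apply Lemma~\ref{lem:equal}, noting that an admissible metric on $E$ may be rescaled.
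\end{proof}

Let $W$ be the torus obtained from a $4\times4$ grid of squares by coning each square from its center. In one fixed square, label the spokes $s_1,\dots,s_4$ cyclically, and let $r_i$ be the side between $s_i$ and $s_{i+1}$.

\begin{lem}\label{lem:wheel}
Let $X,Y,Z>0$.
\begin{enumerate}
\item $W$ has an admissible metric with edge coordinates $(X,Y,X,Y)$ on the $s_i$ and $(Z,Z,Z,Z)$ on the $r_i$ if and only if $Z=X+Y$.
\item $W$ has an admissible metric with edge coordinates $(X,X,Y,Y)$ on the $s_i$ and $(X,Z,Y,Z)$ on the $r_i$ if and only if $Z=X+Y+\sqrt{XY}$.
\end{enumerate}
\end{lem}

\begin{proof}
In an admissible metric the four angles at the center sum to $2\pi$. In (1) they are equal, and hence are right angles. In (2), two of them are $\pi/3$ and the other two are equal, and hence are $2\pi/3$. The law of cosines gives the equations.

Conversely, if the equation holds, then the four triangles form a convex quadrilateral cut by its diagonals. Repeated half-turns about midpoints of sides tile the plane by copies of this quadrilateral, in the pattern of the square grid. The tiling, with its subdivision, is invariant under translation by both diagonals. These act on the grid as $(1,1)$ and $(1,-1)$, so we obtain a flat metric on $W$.
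\end{proof}

\begin{thm}\label{thm:prescribe}
Let $K$ be a complex of thickness $b$, and let $\Sigma(g)$ be an existential formula in its edge coordinates. One can construct in polynomial time a complex $K'\supset K$ of thickness at most $b+8$, obtained by adding simplices of dimension at most $2$, and an edge $e_0$ of $K'$, with the following property. A metric $g$ on $K$ extends to an admissible metric on $K'$ with $g_{e_0}=1$ if and only if it is admissible and satisfies $\Sigma$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:real}(2) we may assume that $\Sigma$ asserts the solvability of a system of equations of degree at most $2$ with integer coefficients. Write each auxiliary unknown as a difference of two positive unknowns. In each equation, move the negative terms to the other side and add $1$ to both sides. Each side can now be computed from $1$ and the unknowns by polynomially many additions and multiplications. Naming the intermediate results gives a system of equations $Z=X+Y$ and $Z=XY$ in positive unknowns and the constant $1$.

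The equation $Z=XY$ says that $\sqrt{XY}=\sqrt{Z\cdot1}$. An equation $H=\sqrt{XY}$ can in turn be expressed, with new positive unknowns $S$ and $D$, as
\[
S=X+Y,\qquad D=S+H,\qquad D=X+Y+\sqrt{XY}.
\]
So we may assume that each equation has one of the two forms in Lemma~\ref{lem:wheel}.

Take the disjoint union of $K$, an edge $e_0$, and one copy of $W$ for each equation. Label each edge of $K$ by its own unknown and $e_0$ by $1$, and label eight edges of each $W$ as in Lemma~\ref{lem:wheel}. For each label, list the edges which carry it and tie consecutive ones. An edge is tied at most twice, so it gains at most $8$ triangles. Lemmas~\ref{lem:tie} and~\ref{lem:wheel} give the required property.
\end{proof}

Taking $K$ to be a disjoint union of edges gives a converse to Theorem~\ref{thm:A}.

\begin{cor}
For every semi-algebraic set $S\subset\R_{>0}^k$ defined over $\Q$, there is a $2$-complex with edges $e_0,\dots,e_k$ such that $S$ is the set of vectors $(g_{e_1}/g_{e_0},\dots,g_{e_k}/g_{e_0})$ arising from admissible metrics. In particular, every positive real algebraic number is forced as such a ratio by some $2$-complex.
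\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Main Theorems}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:real}(1) to either formula of Theorem~\ref{thm:formulas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Substitute the given edge coordinates into the formulas of Theorem~\ref{thm:formulas}. The first gives membership in $\mathrm{PSPACE}$, by Theorem~\ref{thm:real}(1). The second gives the reduction to the universal theory.

For hardness, let $p$ be a rational quartic form, scaled so that Lemma~\ref{lem:squares} applies. A positive rational $u/v=uv/v^2$ is a sum of $O(1+\log uv)$ rational squares, which can be read off from the binary expansion of $uv$. Applying this to the weights in \eqref{eq:squares}, we find in polynomial time a small rational tuple $h$ with $P_h=p/(2n^2)$. By Theorem~\ref{thm:quartic}, the metric $g(h)$ is locally $\cat(\kappa)$ if and only if $p$ is non-negative. Now apply Theorem~\ref{thm:real}(3).
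\end{proof}

These hard instances are contractible. By the Cartan--Hadamard theorem, recognizing globally $\cat(0)$ complexes is therefore $\AR$-hard as well.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Placing $\exists g$ in front of the formulas of Theorem~\ref{thm:formulas} gives both upper bounds. From now on let $\kappa=0$.

Given a sentence \eqref{eq:sentence}, let $p_{x,\varepsilon}$ be the form of Lemma~\ref{lem:family}, in $n$ variables. Divide it by an integer with polynomially many digits, so that its coefficients $p_{ij}$ have absolute value at most $1$ for all $x\in[-1,1]^k$ and $\varepsilon\in(0,1]$. Taking square roots of the weights in \eqref{eq:squares} gives a small tuple $h(x,\varepsilon)$ of $r=2n^4$ forms with $P_{h(x,\varepsilon)}=p_{x,\varepsilon}/(2n^2)$. Let $\Sigma(g)$ say that $g=g(h(x,\varepsilon))$ for some such $x$ and $\varepsilon$. This is an existential formula of polynomial length in the edge coordinates of $K_{n,r}$.

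Theorem~\ref{thm:prescribe} produces a complex $K'$ of thickness at most $10$. Any admissible metric on it can be rescaled so that $g_{e_0}=1$. Hence $K'$ has an admissible metric if and only if some $g(h(x,\varepsilon))$ is admissible. By Theorem~\ref{thm:quartic} and Lemma~\ref{lem:family}, this happens exactly when the sentence is true. This proves $\EAR$-hardness.

For $2$-complexes, $\ER$-hardness follows from Theorem~\ref{thm:prescribe}, with $K$ a single triangle and $\Sigma$ an arbitrary existential sentence. For membership in $\ER$, it is enough to give a real certificate which can be checked with polynomially many arithmetic operations and comparisons \cite{EHM}. Take the edge coordinates together with the sine and cosine of each angle of each triangle. Store a sum of angles as a number of full turns and a unit complex number. Such sums can be added and compared arithmetically, so a shortest path algorithm checks that no link has an embedded cycle shorter than $2\pi$.
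\end{proof}

The decidability statement does not require the cells to be simplices.

\begin{cor}
Given the face poset of a finite regular cell complex, one can decide whether its cells can be realized as convex polytopes of curvature $\kappa$, glued by isometries of faces, so that the result is locally $\cat(\kappa)$.
\end{cor}

\begin{proof}
A realization, together with an interior point of each cell, gives a metric $g$ on the barycentric subdivision. A metric arises in this way exactly when the following holds for each cell $B$. There are points in the model space of dimension $\dim B$, one for each face of $B$ including $B$ itself, such that
\begin{itemize}
\item the points for the vertices span a convex polytope with the labelled face poset of $B$;
\item each point lies in the relative interior of its face;
\item the points for incident faces are at the distances given by $g$.
\end{itemize}
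Common faces are then isometric, because they have subdivisions with equal edge lengths. These conditions are expressed by a formula in $g$. Combine it with Theorem~\ref{thm:formulas} and apply Theorem~\ref{thm:real}(1).
\end{proof}

\begin{rem}[Subdivisions]
A standard argument shows that the cell structure must be fixed. For $d\geq5$, Novikov constructed a computable sequence of closed triangulated $d$-manifolds $S_i$, each of which is either a PL sphere or not simply connected, such that no algorithm decides which \cite{VKF}. In the first case, the connected sum of $S_i$ with the $d$-torus has a subdivision with a flat metric. In the second case this connected sum is not aspherical, so it has no locally $\cat(0)$ metric. It is therefore undecidable whether some subdivision of a finite complex admits a locally $\cat(0)$ metric.
\end{rem}

The factor $b^{O(\log b)}$ in Theorems~\ref{thm:B} and~\ref{thm:C} comes only from Lemma~\ref{lem:existtest}, and we have not been able to remove it. A positive answer to the following question would give completeness under polynomial-time reductions with no bound on the thickness.

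\begin{prob}
Can an existential test for straightness be constructed in polynomial time for every complex given by its facets?
\end{prob}

\end{document}
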